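# Random matrix products and the 1D Dirac equation with random mass: all cumulants at low energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study products $\Pi_N$ of transfer matrices of the one-dimensional Dirac equation with a centred random mass, at small real or imaginary energy of modulus $\varepsilon=e^{-L}$. No continuum limit is taken. We prove that the $n$-th cumulant of $\ln|\Pi_N\Psi|$, per matrix, is asymptotic to $\sigma^2L^{n-2}$ times a universal constant, where $\sigma^2$ is the variance of the disorder. In particular the variance tends to $\sigma^2/3$. For disorder with a regular density, the generalised Lyapunov exponent solves an explicit secular equation up to an error $O(\varepsilon^\delta)$. This sums all logarithmic corrections to all cumulants. We also obtain the finite-size crossover of the variance from $(1-2/\pi)\sigma^2$ to $\sigma^2/3$.

## 1 Introduction

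Many one-dimensional disordered systems reduce to a product $\Pi_N=M_N\cdots M_1$ of independent, identically distributed matrices of $\mathrm{SL}(2,\mathbb R)$ [1]. Depending on the model, $\ln|\Pi_N\Psi|$ is a free energy or the logarithm of a wave function. Its cumulants grow linearly with $N$, at rates $\Gamma_n$ generated by the generalised Lyapunov exponent

$$\Lambda(q)=\lim_{N\to\infty}\frac1N\ln\sup_{|\Psi|=1}\langle|\Pi_N\Psi|^q\rangle=\sum_{n\ge1}\Gamma_n\frac{q^n}{n!}.\tag{1.1}$$

The higher cumulants matter most where the Lyapunov exponent $\Gamma_1$ vanishes. The basic example is the Dirac equation with a centred random mass $m(x)$,

$$\psi'=m\psi+\tau\varepsilon\chi,\qquad\chi'=-m\chi+\varepsilon\psi,\qquad\Psi=(\psi,\chi).\tag{1.2}$$

Here $\varepsilon>0$, with $\tau=-1$ for the real energy $\varepsilon$ and $\tau=+1$ for the imaginary energy $i\varepsilon$.

Ramola and Texier [2] studied the variance per unit length, $\gamma_2$, when $m$ is a Gaussian white noise of strength $g$. A free diffusion approximation led them to $\gamma_2\simeq g\,[1/3\pm1/(2\ln(2g/\varepsilon))]$. At $\varepsilon=0$ they found $g(1-2/\pi)$, and they attributed the mismatch to the approximation. Comets, Giacomin and Greenblatt [3] proved the leading low-energy behaviour of the variance for white noise at imaginary energy, and left open its relation to the fluctuations of discrete products. Integral formulae for the variance are known when one parameter of the matrices is exponentially distributed [4,5].

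For general disorder, the low-energy results that we know of concern $\Gamma_1$ only. With $L=\ln(1/\varepsilon)$, one has $\Gamma_1=\sigma^2/(L+\text{const})+O(\varepsilon^\delta)$ for $\tau=+1$ and regular disorder [6–8]. For $\tau=-1$, one has $\Gamma_1=\sigma^2/L+O(L^{-2}\ln^3L)$ [9].

We determine all the cumulants, for both signs of $\tau$, under the hypotheses (H) and (D) of Section 2.

**I. Universality.** Let $\mathcal F(s)=u^2/2$, where $u\tanh(u/2)=s$ and $u^2>-\pi^2$. Under (H), for every real $s$ and every $n$,

$$L^2\Lambda(s/L)\to\sigma^2\mathcal F(s),\qquad L^{2-n}\,\Gamma_n\to\sigma^2\mathcal F^{(n)}(0)\qquad(\varepsilon\to0).\tag{1.3}$$

Since $\mathcal F=s+s^2/6+s^3/45+2s^4/945+\cdots$, this gives $\Gamma_2\to\sigma^2/3$, $\Gamma_3\simeq2\sigma^2L/15$ and $\Gamma_4\simeq16\sigma^2L^2/315$.

**II. Secular equation.** Under (H) and (D), and also for white noise, every $\Gamma_n$ is given up to $O(\varepsilon^\delta)$ by the explicit equations (4.3) and (4.4). The variance is (5.3). It contains no term of order $1/L$, contrary to the estimate of [2].

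**III. Crossover.** Under (H), we find the limit law of $L^{-1}\ln|\Pi_N\Psi|$ for $N$ of order $L^2$, Eq. (6.1). It shows that $1-2/\pi$ and $1/3$ are both exact, for opposite orders of limits.

Matching two boundary problems is an idea of Derrida and Hilhorst [10], made rigorous for $\Gamma_1$ at the critical point in [6,7]. Appendix A adapts the spectral method of Le Page [1,11]. The Brownian quantities in I and III are not new in themselves: the constant $1/3$ and a Laplace transform of the type (6.1) are known for the truncated variation of Brownian motion [12,13].

## 2 Mapping

We consider random matrices of $\mathrm{SL}(2,\mathbb R)$ of the form

$$M=\begin{pmatrix}e^{\eta}&\tau\varepsilon\tilde\ell e^{-\eta}\\ \varepsilon\ell e^{\eta}&e^{-\eta}\end{pmatrix}+\varepsilon^2M^{(2)}.\tag{2.1}$$

The law of $(\eta,\ell,\tilde\ell)$ does not depend on $\varepsilon$. Below, $c$, $C$ and $\delta$ are positive constants independent of $\varepsilon$; the last two may change from line to line.

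**(H)** $\langle\eta\rangle=0$ and $\sigma^2=\langle\eta^2\rangle>0$. There is a random variable $W\ge1$, which may depend on $\varepsilon$, with $\langle W^c\rangle\le C$, such that $W^{-1}\le e^\eta,\ell,\tilde\ell\le W$ and $\|M\|,\|M^{(2)}\|\le W$.

**(D)** Given $\ell$, the variable $\eta$ has a density $p_\ell$ with $\big\langle\int e^{c|\eta|}|p_\ell(\eta+v)-p_\ell(\eta)|\,d\eta\big\rangle\le C|v|$ for $|v|\le1$. The same holds given $\tilde\ell$.

The matrices of [2] describe impurities of weights $\eta_n$ at distances $\ell_n$. They are an ordinary or hyperbolic rotation of angle $\varepsilon\ell$ times $A=\mathrm{diag}(e^\eta,e^{-\eta})$, so $\tilde\ell=\ell$. Hypothesis (H) holds when $e^{|\eta|}$, $e^\ell$ and $1/\ell$ have a finite positive moment. Hypothesis (D) holds, for instance, for Gaussian, uniform or Laplace weights independent of $\ell$. The form (2.1) also covers the random field Ising chain ($\tau=+1$, $\varepsilon=e^{-2J}$) and the random hopping chain ($\tau=-1$) [9].

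The transfer operator $T\Phi(\Psi)=\langle\Phi(M\Psi)\rangle$ acts on even functions homogeneous of degree $q$, and it preserves positivity. Hence, if $\Phi/|\Psi|^q$ is bounded above and below by positive constants,

$$e^{n\Lambda_1}\Phi\le T^n\Phi\le e^{n\Lambda_2}\Phi\quad\Longrightarrow\quad\Lambda_1\le\Lambda(q)\le\Lambda_2.\tag{2.2}$$

We use the variables

$$\zeta=\tfrac12\ln|\psi/\chi|,\qquad y=\chi/(\varepsilon\psi),\qquad\tilde y=\tau\psi/(\varepsilon\chi).$$

For $|\zeta|$ well below $L/2$, the matrix acts as $\zeta\to\zeta+\eta$. Near the *wall* $\zeta=L/2$ it acts as $y\to e^{-2\eta}y+\ell$. Near the wall $\zeta=-L/2$ it acts as $\tilde y\to e^{2\eta}\tilde y+\tilde\ell$.

From now on $q=s/L$ with $s$ bounded. By (H), an event $\{W>w\}$ then contributes $O(w^{-c/2})$ to the average of any quantity bounded by $CW^{C/L}$.

## 3 Universal regime (arbitrary disorder)

We assume only (H). Fix a real $s$ and a root $u$ of $u\tanh(u/2)=s$. The left side has a positive derivative in $u^2$ between its poles. We call the root with $u^2>-\pi^2$ *principal*; the others are used in Section 6.

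Put $\Delta=L^{1/4}$ and $L'=L-\Delta$. Choose $k$ with $k\tanh(kL'/2)=q$ and $kL\to u$, and define

$$\Phi=|\psi\chi|^{q/2}\phi(\zeta),\qquad\phi(\zeta)=\begin{cases}\cosh k\zeta/\cosh(kL'/2),&|\zeta|\le L'/2,\\ e^{q(|\zeta|-L'/2)},&|\zeta|\ge L'/2.\end{cases}$$

The function $\phi$ is $C^1$. For $|\zeta|\ge L'/2$, $\Phi$ depends only on the larger component of $\Psi$.

*One matrix.* The gradient of $\Phi$ is $O(e^{L'})$ near the unit circle, and $MA^{-1}=1+O(W^2\varepsilon)$. On the event $W\le e^{\Delta/4}$, replacing $M$ by $A$ therefore changes $\Phi(M\Psi)$ by $O(e^{-\Delta/2})|\Psi|^q$. The complementary event contributes $O(e^{-c\Delta/8})|\Psi|^q$. Taylor's formula for $\langle\phi(\zeta+\eta)\rangle$ now gives

$$|T\Phi-\lambda\Phi|\le C\,(L^{-3}+L^{-2}\mathbf 1_{\mathcal W})\,|\Psi|^q,\qquad\lambda=1+\sigma^2k^2/2,\tag{3.1}$$

where $\mathcal W=\{\min(|y|,|\tilde y|)<e^{2\Delta}\}$ is a neighbourhood of the two walls.

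*Time spent near the walls.* Let $|y_0|<e^{2\Delta}$ and $S_j=\eta_1+\dots+\eta_j$. With probability tending to one, $W_i\le e^\Delta$ and $|S_i|\le L^{2/3}$ for all $i\le L$.

In the coordinates $(\psi,\chi/\varepsilon)$, the matrix $M$ is lower triangular up to $O(W^2\varepsilon)$. On the above event, products of consecutive triangular parts have norm $e^{O(L^{2/3})}$. Their product therefore differs from $\Pi_j$ by $\varepsilon e^{O(L^{2/3})}$, and for $j\le L$

$$y_j=e^{-2S_j}\Big(y_0+\sum_{i\le j}\ell_ie^{2S_i}\Big)+o(1).\tag{3.2}$$

In particular the second wall is not reached.

Let $\bar S_j=\max_{1\le i\le j}S_i$. By Donsker's theorem, $\bar S_j$ and $\bar S_j-S_j$ both exceed $2\Delta$ with probability tending to one, uniformly for $L^{3/4}\le j\le L$. Keeping in (3.2) only $y_0$ and the term where $S_i=\bar S_j$, we get $y_j\ge\frac12e^{3\Delta}-1$. So $\Pi_j\Psi\notin\mathcal W$.

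The second wall is treated in the same way. The Markov property at the first visit to $\mathcal W$ then gives, uniformly in $\Psi$,

$$\sum_{j<n}\mathbb P(\Pi_j\Psi\in\mathcal W)=o(L),\qquad n=\lfloor L\rfloor.\tag{3.3}$$

*Iteration.* Write $T^n-\lambda^n=\sum_{j<n}\lambda^{n-1-j}T^j(T-\lambda)$. For $j\le n$ we have $\langle\|\Pi_j\|^{2|q|}\rangle\le\langle W^{2|q|}\rangle^j\le C$. Equations (3.1), (3.3) and the Cauchy–Schwarz inequality yield

$$T^n\Phi=\lambda^n\Phi+o(1/L)\,|\Psi|^q.\tag{3.4}$$

For the principal root, $\Phi/|\Psi|^q$ is bounded above and below uniformly in $\varepsilon$. So (2.2) proves the first limit in (1.3). Iterating (3.4) also gives, for all $N$,

$$\sup_{|\Psi|=1}\langle|\Pi_N\Psi|^{s/L}\rangle\le C\exp\big\{NL^{-2}[\sigma^2\mathcal F(s)+o(1)]\big\}.\tag{3.5}$$

Appendix A deduces from (3.5) that $L^2\Lambda(s/L)$ is analytic and uniformly bounded in a fixed disc $|s|\le s_0$, and that it generates the cumulants. By Vitali's theorem its derivatives converge. This completes the proof of I.

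## 4 Small energy: the secular equation

### 4.1 Statement

We now assume (H) and (D), or white noise. Let $\hat p(k)=\langle e^{k\eta}\rangle$. For small $\Lambda$, the equation $\hat p(k)=e^\Lambda$ has two small roots $k_\pm=\mu\pm\kappa$. Both $\mu=O(\Lambda)$ and $\kappa^2=2\Lambda/\sigma^2+O(\Lambda^2)$ are analytic in $\Lambda$.

The remaining dependence on the disorder comes from a random walk with soft absorption,

$$e^\Lambda h(z)=\mathcal Kh(z):=\big\langle\exp(-\ell e^{2(z+\eta)})\,h(z+\eta)\big\rangle.\tag{4.1}$$

Appendix B constructs a solution that decays as $z\to+\infty$ and behaves as $e^{\mu z}\sinh[\kappa(z+\xi)]/\kappa$ as $z\to-\infty$. The shift $\xi(\Lambda)$ is analytic near $0$, and it depends neither on $\varepsilon$ nor on $q$. Replacing $(\eta,\ell)$ by $(-\eta,\tilde\ell)$ defines $\tilde\xi(\Lambda)$. Set

$$\mathcal L(\Lambda)=L-\xi(\Lambda)-\tilde\xi(\Lambda),\qquad Z_q(\kappa)=\frac{e^{\kappa\mathcal L}}{\Gamma\big(\frac{\kappa-q+\mu}2\big)\,\Gamma\big(\frac{\kappa-q-\mu}2\big)}.\tag{4.2}$$

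At imaginary energy the secular equation is

$$Z_q(\kappa)=Z_q(-\kappa).\tag{4.3}$$

At real energy it is

$$\pi^2\sum_\pm Z_q(\pm\kappa)Z_{-2-q}(\pm\kappa)=\sin^2\pi\kappa+\cos\pi\mu\cos\pi\kappa-\cos\pi q.\tag{4.4}$$

Both have the trivial solution $\kappa=0$. To remove it, we multiply the difference of the two sides by $2L/\kappa$ in (4.3), and by $1/(\pi\kappa)^2$ in (4.4). This defines functions $\mathcal D_+$ and $\mathcal D_-$, analytic in $(q,\Lambda)$.

For $q=s/L$ and $\Lambda=\sigma^2u^2/(2L^2)$, they converge locally uniformly in $(s,u^2)$:

$$\mathcal D_+\to\frac2u\Big(u\sinh\frac u2-s\cosh\frac u2\Big)\Big(u\cosh\frac u2-s\sinh\frac u2\Big),\qquad\mathcal D_-\to\Big(\cosh u-\frac su\sinh u\Big)^2-1.$$

The principal root is a simple zero in $u^2$ of both limits. By Hurwitz's theorem, $\mathcal D_\tau$ has a unique nearby zero $\Lambda_*(q)$. It is analytic in $s$ and real for real $s$.

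We prove that there is $\delta>0$ such that, uniformly for real $s$ in any bounded interval and for each $n$,

$$\Lambda(q)=\Lambda_*(q)+O(\varepsilon^\delta),\qquad\Gamma_n=\Lambda_*^{(n)}(0)+O(\varepsilon^\delta).\tag{4.5}$$

### 4.2 Solutions near a wall

Let $a_\pm=(q+k_\pm)/2$ and $b_\pm=(q-k_\pm)/2$. The plane waves $e_\pm=|\psi|^{a_\pm}|\chi|^{b_\pm}$ satisfy $\langle e_\pm(A\Psi)\rangle=e^\Lambda e_\pm(\Psi)$.

For real $q$ and $\Lambda$, Appendix B provides two real solutions $F$ and $G$, defined for all $y\in\mathbb R$, of

$$\langle e^{q\eta}F(e^{-2\eta}y+\ell)\rangle=e^\Lambda F(y).\tag{4.6}$$

They have the following properties.

(i) They are uniformly Hölder continuous, and $G=0$ for $y\ge0$.

(ii) For $|y|\ge1$, up to $O(|y|^{-\delta})|\psi|^q$, the function $|\psi|^qF$ equals $\mathsf F^>$ if $y>0$ and $\mathsf F^<$ if $y<0$. Likewise $|\psi|^qG$ equals $\mathsf G$ if $y<0$. Here

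$$\{\mathsf F^>,\mathsf F^<,\mathsf G\}=\frac1\kappa\sum_\pm\pm A_\pm\Big\{1,\ \cos\pi b_\pm,\ \frac{\sin\pi b_\pm}{\pi b_+b_-}\Big\}e_\pm,\qquad A_\pm=b_\mp\Gamma(1-b_\pm)e^{Lb_\pm\pm\kappa\xi}.$$

(iii) Let $\kappa L\to u$, $Y=\max(1,|y|)$ and $w=\ln Y/(2L)$. Then $|F|+|G|/L\le CY^{C/L}$. Uniformly for $|y|\le1/\varepsilon$,

$$F=e^{sw}\big[\cosh uw-(s/u)\sinh uw\big]+o(1).$$

The second wall gives functions $\tilde F(\tilde y)$ and $\tilde G(\tilde y)$. The asymptotic forms $\tilde{\mathsf F}^>,\tilde{\mathsf F}^<,\tilde{\mathsf G}$ of $|\chi|^q\tilde F$ and $|\chi|^q\tilde G$ follow from (ii) on replacing $b_\pm$ by $a_\pm$ and $A_\pm$ by $-\tilde A_\pm$, where $\tilde A_\pm=a_\mp\Gamma(1-a_\pm)e^{La_\pm\mp\kappa\tilde\xi}$.

### 4.3 Matching

Take $\Lambda=\Lambda_*(q)$ and define

$$\Phi=\begin{cases}|\psi|^q\,(F+\alpha G)(y),&|\psi|\ge|\chi|,\\ |\chi|^q\,(\nu\tilde F+\tilde\alpha\tilde G)(\tilde y),&|\psi|<|\chi|.\end{cases}\tag{4.7}$$

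We choose $\nu,\alpha,\tilde\alpha$ so that the two asymptotic forms coincide in each of the sectors $\psi\chi>0$ and $\psi\chi<0$.

Let $v=\zeta/L$, and remove the factor $e^{s/2}|\psi\chi|^{q/2}$. As $\varepsilon\to0$, the four functions $\mathsf F^{>},\mathsf F^{<},\tilde{\mathsf F}^{>},\tilde{\mathsf F}^{<}$ tend to $\cosh uv/\cosh(u/2)$. The functions $\mathsf G/L$ and $\tilde{\mathsf G}/L$ tend to $-(2/u)\sinh[u(\frac12\mp v)]$. These three limits are pairwise linearly independent, as their values at $v=\pm\frac12$ show.

We write $[\cdot,\cdot]$ for the determinant in the space of plane waves, normalised by $[e_+,e_-]=\kappa$. We shall use the identities

$$A_\mp\tilde A_\pm=e^{qL}\,\Gamma(1-a_+)\Gamma(1-a_-)\Gamma(1-b_+)\Gamma(1-b_-)\,Z_q(\pm\kappa).\tag{4.8}$$

*Imaginary energy.* Here $y$ and $\tilde y$ have the same sign, so we need

$$\mathsf F^>=\nu\tilde{\mathsf F}^>,\qquad\mathsf F^<+\alpha\mathsf G=\nu\tilde{\mathsf F}^<+\tilde\alpha\tilde{\mathsf G}.$$

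By (4.8), $[\mathsf F^>,\tilde{\mathsf F}^>]$ is a non-zero multiple of $\mathcal D_+$, and therefore vanishes. The first equation thus determines $\nu$. The second then determines $\alpha$ and $\tilde\alpha$.

*Real energy.* Here $y$ and $\tilde y$ have opposite signs, so we need

$$\mathsf F^>=\nu\tilde{\mathsf F}^<+\tilde\alpha\tilde{\mathsf G},\qquad\mathsf F^<+\alpha\mathsf G=\nu\tilde{\mathsf F}^>.$$

Each equation has a unique solution. They give the same $\nu$ when

$$[\mathsf F^>,\tilde{\mathsf G}]\,[\tilde{\mathsf F}^>,\mathsf G]=[\mathsf F^<,\mathsf G]\,[\tilde{\mathsf F}^<,\tilde{\mathsf G}].\tag{4.9}$$

Remove the common factor $A_+A_-\tilde A_+\tilde A_-/(\pi^2\kappa^2a_+a_-b_+b_-)$ and put $R=Z_q(\kappa)/Z_q(-\kappa)$. The condition becomes

$$(R\sin\pi a_+-\sin\pi a_-)(\sin\pi b_--R^{-1}\sin\pi b_+)=\sin^2\pi\kappa.$$

The reflection formula for the Gamma function gives $R\sin\pi a_+\sin\pi b_-=\pi^2Z_q(\kappa)Z_{-2-q}(\kappa)$. Moreover $2\sin\pi a_\pm\sin\pi b_\pm=\cos\pi k_\pm-\cos\pi q$. The condition is therefore (4.4).

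More precisely, the two sides of (4.9) differ by $\mathcal D_-$ times a non-vanishing analytic factor. This also covers the parameter values where $\kappa$, $a_\pm$ or $b_\pm$ vanishes.

In both cases the above limits give $\nu\to1$ and $L\alpha,L\tilde\alpha\to0$. The bracket in (iii) equals $\cosh[u(\frac12-w)]/\cosh(u/2)$, which is positive. Hence $\Phi/|\Psi|^q$ is bounded above and below by positive constants.

### 4.4 Control of the error

We show that

$$T\Phi=e^{\Lambda_*}\Phi\,[1+O(\varepsilon^\delta)].\tag{4.10}$$

By (iii), the event $W>\varepsilon^{-1/20}$ contributes $O(\varepsilon^\delta)|\Psi|^q$ to each average below. So assume $W\le\varepsilon^{-1/20}$ and write $M\Psi=(\psi_1,\chi_1)$.

If $|y|\le\varepsilon^{-1/2}$, Eq. (2.1) gives

$$\psi_1=e^\eta\psi\,[1+O(W^3\varepsilon^{3/2})],\qquad y_1=e^{-2\eta}y+\ell+O(W^5\varepsilon).$$

Then (4.10) follows from (4.6) and (i). The case $|\tilde y|\le\varepsilon^{-1/2}$ is symmetric.

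Otherwise, each component of $M\Psi$ equals that of $A\Psi$ up to a factor $1+O(W^3\varepsilon^{1/2})$. The vectors $\Psi$ and $M\Psi$ then lie in the same sector, and both satisfy $|y|,|\tilde y|\ge\varepsilon^{-1/4}$. By (ii) and the matching, $\Phi$ equals there a single combination of $e_\pm$, up to $O(\varepsilon^\delta)|\Psi|^q$. This combination is an exact eigenfunction of the average over $A$, so (4.10) holds again.

Now (2.2) gives the first estimate in (4.5). The function $\Lambda(s/L)-\Lambda_*(s/L)$ is analytic and bounded in a fixed disc, by Appendix A, and it is $O(\varepsilon^\delta)$ on the real diameter. The two-constants theorem, applied in each half-disc, makes it $O(\varepsilon^{\delta'})$ on the disc of half the radius. Cauchy's formula then bounds the $n$-th derivative in $q$ by $C_nL^n\varepsilon^{\delta'}$. This proves II.

## 5 The first two cumulants

### 5.1 General disorder

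Let $c_3,c_4$ be the cumulants of $\eta$, and let $D=\kappa^2-\mu^2$. Expanding $\ln\hat p(k_\pm)=\Lambda$ gives $\mu=-c_3\kappa^2/(6\sigma^2)+O(\kappa^4)$ and

$$\Lambda=\frac{\sigma^2}2D+\beta D^2+O(D^3),\qquad\beta=\frac{c_4}{24}-\frac{c_3^2}{18\sigma^2}.\tag{5.1}$$

With $\gamma_E$ Euler's constant and $\zeta_3=\sum_{n\ge1} n^{-3}$, put

$$L_*=\mathcal L(0)+\gamma_E,\qquad d=\frac{\zeta_3}{12}+\frac{\sigma^2}2\mathcal L'(0).$$

We expand at fixed $L$, counting $q$, $\kappa^2$ and $\mu$ as first order. We use

$$-\ln\Gamma(1+z)=\gamma_Ez-\frac{\pi^2z^2}{12}+\frac{\zeta_3z^3}3-\frac{\pi^4z^4}{360}+\cdots.$$

At imaginary energy, (4.3) becomes $D+q^2=2q\kappa\coth\kappa X$, with $X=L_*+d\kappa^2+\pi^2q/12+O(q^2)$.

At real energy, (4.4) becomes

$$(D+q^2)\cosh2\kappa X-2q\kappa\sinh2\kappa X=\frac{2e^{V}}{\pi^2}\big(\sin^2\pi\kappa+\cos\pi\mu\cos\pi\kappa-\cos\pi q\big),$$

with $X=L_*+d\kappa^2+O(q^2)$ and $V=\frac{\pi^2}{12}(\kappa^2+q^2+\mu^2)+\frac{\pi^4}{1440}\kappa^4+O(q^3)$. After division by $2\kappa^2$ this reads

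$$\Big(X^2+\frac{\pi^2}4\Big)D=2qX-\frac{\kappa^4}3\Big(X^4-\frac{\pi^4}{16}\Big)+\frac43q\kappa^2X^3-q^2\Big(X^2-\frac{\pi^2}{12}\Big)+O(q^3).$$

In both cases the solution is $D=2qf(X)+q^2/3+O(q^3)$, where

$$f(X)=\frac1X\quad(\tau=+1),\qquad f(X)=\frac X{X^2+\pi^2/4}\quad(\tau=-1).$$

Inserting this in (5.1) and using (4.5), we obtain

$$\Gamma_1=\sigma^2f(L_*)+O(\varepsilon^\delta),\tag{5.2}$$

$$\boxed{\ \Gamma_2=\frac{\sigma^2}3+\Big(\frac{c_4}3-\frac{4c_3^2}{9\sigma^2}-\frac{1+\tau}{12}\pi^2\sigma^2\Big)f(L_*)^2+4d\,\sigma^2f(L_*)f'(L_*)+O(\varepsilon^\delta).\ }\tag{5.3}$$

The $1/L^2$ term of the variance thus involves only the first four moments of $\eta$. The whole logarithmic series involves just two further constants, $L_*-L$ and $d$.

For $\tau=+1$, (5.2) is the result of [6,7], where the hypotheses are weaker. For $\tau=-1$, it replaces the logarithmic remainder of [9] by a power of $\varepsilon$, under (D).

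### 5.2 Gaussian white noise

Let $M$ be the transfer matrix of (1.2) over a unit length, and let $B(x)=\int_0^xm$. Two iterations of Duhamel's formula give (2.1) with

$$\eta=B(1),\qquad\ell=\int_0^1e^{2[B(x)-B(1)]}dx,\qquad\tilde\ell=\int_0^1e^{2[B(1)-B(x)]}dx.$$

The remainder is an integral of products of propagators, whose moments are bounded uniformly for $\varepsilon\le1$. So (H) holds, with $\sigma^2=g$, $\mu=0$ and $\Lambda=g\kappa^2/2$.

By the Feynman–Kac formula, (4.1) is solved by the decaying solution of $\frac g2h''-e^{2z}h=\Lambda h$. This Liouville problem is familiar for the random mass model [14]. Its solution is the Macdonald function

$$h(z)=-\frac{K_\kappa(\sqrt{2/g}\,e^z)}{\sqrt{\Gamma(1+\kappa)\Gamma(1-\kappa)}}.$$

The standard expansions of $K_\kappa$ show that $h$ has the form (B.1) below, which is the only consequence of (D) that we use. They also give

$$\mathcal L=\ln\frac{2g}\varepsilon+\frac1\kappa\ln\frac{\Gamma(1+\kappa)}{\Gamma(1-\kappa)}.$$

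Equations (4.3) and (4.4) are now fully explicit, with $L_*=\ln(2g/\varepsilon)-\gamma_E$ and $d=-7\zeta_3/12$. Equation (5.2) agrees with the low-energy expansion of the exact Lyapunov exponent [15]. Up to $O(\varepsilon^\delta)$, the variance is

$$\frac{\gamma_2}g=\begin{cases}\dfrac13+\dfrac{7\zeta_3}3\,\dfrac{L_*(L_*^2-\pi^2/4)}{(L_*^2+\pi^2/4)^3}&\text{(real energy)},\\[2ex] \dfrac13-\dfrac{\pi^2}{6L_*^2}+\dfrac{7\zeta_3}{3L_*^3}&\text{(imaginary energy)}.\end{cases}\tag{5.4}$$

The limit $1/3$ is approached from above at real energy and from below at imaginary energy, as predicted in [2]. The corrections are, however, of order $L^{-3}$ and $L^{-2}$ rather than $L^{-1}$.

## 6 Localisation

### 6.1 Crossover at the length $L^2/\sigma^2$

Assume (H). Let $N=\lfloor tL^2/\sigma^2\rfloor$, and fix $\Psi$ with both components non-zero.

Equation (3.4) holds for every root $u$. Iterating it $O(L)$ times and using (3.5), we get

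$$T^N\Phi=e^{tu^2/2}\Phi+o(1)|\Psi|^q.$$

Let $v$ be $\zeta/L$ truncated to $[-\frac12,\frac12]$. Then $\Phi/|\Psi|^q$ tends uniformly to $e^{-s|v|}\cosh uv/\cosh(u/2)$.

The functions $\cosh uv$ are the even eigenfunctions of $\frac12\partial_v^2$ with the boundary conditions $\partial_vw=\pm sw$ at $v=\pm\frac12$. Their linear combinations approximate $e^{s|v|}$ uniformly. By (3.5), it follows that

$$\langle|\Pi_N\Psi|^{s/L}\rangle\to w(t,0),$$

where $\partial_tw=\frac12\partial_v^2w$ with these boundary conditions and $w(0,v)=e^{s|v|}$. Since $s$ is any real number, $L^{-1}\ln|\Pi_N\Psi|$ converges in law, with all its moments, to a variable $X_t$.

Let $\omega=u^2/2$ now be the Laplace variable conjugate to $t$. On $[0,\frac12]$, the transform of $w$ is

$$\frac2{u^2-s^2}\Big\{e^{sv}+b\Big[\cosh u(\tfrac12-v)-\frac su\sinh u(\tfrac12-v)\Big]\Big\}.$$

Evenness fixes $b=s/(u\sinh\frac u2-s\cosh\frac u2)$. At $v=0$ the transform equals $\omega^{-1}[1-s/(u\tanh\frac u2)]^{-1}$. Expanding in $s$ gives

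$$\int_0^\infty e^{-\omega t}\langle X_t^n\rangle\,dt=\frac{n!}{\omega\,\big[\sqrt{2\omega}\,\tanh\sqrt{\omega/2}\,\big]^n}.\tag{6.1}$$

As $t\to0$, this gives $\langle X_t\rangle\simeq\sqrt{2t/\pi}$ and $\langle X_t^2\rangle\simeq t$. As $t\to\infty$, the pole at $\omega=0$ gives $\langle X_t\rangle=t+\frac16$ and $\langle X_t^2\rangle=t^2+\frac23t+\text{const}$, up to exponentially small terms. Therefore

$$\lim_{\varepsilon\to0}\frac{\mathrm{Var}(\ln|\Pi_N\Psi|)}{\sigma^2N}=\frac{\mathrm{Var}\,X_t}t\longrightarrow\begin{cases}1-2/\pi,&t\to0,\\ 1/3,&t\to\infty.\end{cases}$$

The value $1-2/\pi$ found in [2] at $\varepsilon=0$ describes samples too short for $\zeta$ to reach the walls.

### 6.2 Band centre anomaly

Weak forward scattering at zero energy corresponds to small angles $\varepsilon\ell_n$ of random sign [2]. Suppose that $\ell$ and $\tilde\ell$ may change sign, with $|\ell|,|\tilde\ell|\le W$. Suppose also that each has a uniformly bounded density given $\eta$.

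The proofs of I and III use positivity only to bound (3.2) from below. Condition on all the $\eta_i$, and on all the $\ell_i$ except the one where $S_i=\bar S_j$. The bracket in (3.2) then exceeds $e^{2\bar S_j-\Delta}$ in modulus, except with probability $O(e^{-\Delta})$.

So I and III remain true, and $\Gamma_2/\Gamma_1\simeq L/3$. In [2], this logarithmic divergence rested on a continuity assumption.

## 7 Conclusion

Near the critical point, the leading behaviour of every cumulant depends on the disorder only through its variance. For regular disorder, the logarithmic corrections are fixed by the law of $\eta$ and by one analytic function, $\xi+\tilde\xi$. The same function serves at real and at imaginary energy.

We have not optimised $\delta$. We have not treated $q$ of order one, nor the corrections to (1.3) when (D) fails.

## Appendix A. Analyticity on the scale $q\sim1/L$

We identify even functions of degree $q$ with functions on the projective line, and write $T_q$ for $T$. The distance between the directions of two unit vectors is $\mathrm d=|\det(\Psi,\Psi')|\le1$. We use the norm $\sup|f|+[f]$, where $[f]$ is the Hölder seminorm of exponent $1/L$.

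A matrix $\Pi$ of determinant one divides $\mathrm d$ by $|\Pi\Psi||\Pi\Psi'|$. By the Cauchy–Schwarz inequality,

$$[T_0^nf]\le[f]\,\sup_{|\Psi|=1}\langle|\Pi_n\Psi|^{-2/L}\rangle.$$

Since $\mathcal F(-2)<0$, Eq. (3.5) bounds the right side by $[f]/4$ for $n=\lceil aL^2\rceil$, with $a$ large and fixed. Averaging against a stationary measure defines a projection $P_0$ onto the constants. It commutes with $T_0$, and satisfies $\|P_0\|=1$ and $\|T_0^n-P_0\|\le1/2$.

For complex $|q|\le1/L$,

$$\big||\Pi\Psi|^q-|\Pi\Psi'|^q\big|\le\|\Pi\|^{1/L}\min(2,2\|\Pi\|^2\mathrm d)\le2\|\Pi\|^{3/L}\mathrm d^{1/L}.$$

Hence $\|T_q^j\|\le C\langle\|\Pi_j\|^{3/L}\rangle\le C$ for $j\le n$, by (3.5). The family $T^n_{s/L}$ is thus analytic and uniformly bounded for $|s|<1$. The Schwarz lemma gives $\|T^n_{s/L}-T_0^n\|\le C|s|$.

The resolvent of $T_0^n$ is bounded by an absolute constant on the circles $|z-1|=1/8$ and $|z|=5/8$. So there is $s_0>0$, independent of $\varepsilon$, such that for $|s|\le s_0$ the operator $T^n_{s/L}$ has one simple eigenvalue inside the first circle. The rest of its spectrum lies inside the second. The eigenprojection $P_s$ is analytic, commutes with $T_q$, and satisfies $|P_s1-1|\le1/2$.

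Write the eigenvalue as $e^{n\Lambda}$. Then $\Lambda$ is analytic in $s$, it is $O(L^{-2})$, and

$$\langle|\Pi_N\Psi|^q\rangle=e^{N\Lambda}\,[P_s1(\Psi)+o(1)]\qquad(N\to\infty),$$

uniformly in the disc. This identifies $\Lambda$ with (1.1). It also shows that, for every $\Psi$, the cumulants of $\ln|\Pi_N\Psi|$ divided by $N$ converge to the derivatives of $\Lambda$ at $0$.

## Appendix B. Construction of the wall solutions

### B.1 The absorbed walk

We work in the strip $|\mathrm{Im}\,z|<\pi/4$, where $\mathrm{Re}\,e^{2z}>0$. Put $x=\mathrm{Re}\,z$, $\theta=1/(1+e^{2z})$ and $Pf(z)=\langle f(z+\eta)\rangle$.

By (D), $|\hat p(k)|\le C/(1+|k|)$ for $|\mathrm{Re}\,k|\le c$, and $|\hat p(k)|<1$ for imaginary $k\neq0$. Fix $\delta_0\le\min(c/8,1/2)$ such that the double zero at $0$ is the only zero of $1-\hat p$ in $|\mathrm{Re}\,k|\le2\delta_0$.

Let $\mathcal B$ be the Banach space of holomorphic functions in the strip with $\|r\|=\sup e^{\delta_0|x|}|r|<\infty$. We construct a solution of (4.1) of the form

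$$h=\theta\,e^{\mu z}\,\frac{\sinh\kappa(z+\xi)}\kappa+r,\qquad r\in\mathcal B,\qquad|r'|\le Ce^{\delta_0|x|}.\tag{B.1}$$

Both $\xi$ and $r$ will be analytic in $\Lambda$, and real for real arguments. We use the bound

$$|(\mathcal K-P)f(z)|\le2e^{2\delta_0x}\langle\ell^{\delta_0}e^{2\delta_0\eta}|f(z+\eta)|\rangle,\tag{B.2}$$

which follows from $|1-e^{-w}|\le2|w|^{\delta_0}$ for $\mathrm{Re}\,w\ge0$.

*Step 1: solving $(1-\mathcal K)f=\varphi$ for $\varphi\in\mathcal B$.* We have $|\mathcal K^2f|\le Q|f|$, where $Qf(z)=\int Q(z,v)f(z+v)\,dv$ and

$$Q(z,v)=\Big\langle\Big|\int p_{\ell_1}(\eta)\,p_{\ell_2}(v-\eta)\exp(-\ell_1e^{2(z+\eta)})\,d\eta\Big|\Big\rangle.$$

This kernel is bounded by the density of $\eta_1+\eta_2$. The inner integral is the Laplace transform of an integrable function, taken at $e^{2z}$. By the Riemann–Lebesgue lemma it tends to zero as $x\to+\infty$, uniformly in the strip. Dominated convergence then gives $x_0$ such that $\int Q(z,v)e^{\delta_0|v|}dv\le1/2$ for $x>x_0$.

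Let $V=1/(1+\rho)$ with $\rho=e^{\delta_0(x-x_1)}$. For $x>x_0$ we get $QV\le V/2$. For $x\le x_0$, the inequalities $1-\rho\le V\le1-\rho+\rho^2$ give

$$V-QV\ge V-P^2V\ge[\hat p(\delta_0)^2-1]\rho-\hat p(2\delta_0)^2\rho^2.$$

Since $\hat p(\delta_0)>1$, a large $x_1$ ensures $V-QV\ge C^{-1}e^{-\delta_0|x|}$ everywhere. Telescoping yields $\sum_jQ^je^{-\delta_0|x|}\le CV$. So $f=\sum_j\mathcal K^{2j}(1+\mathcal K)\varphi$ converges to a holomorphic solution, with $|f|\le C\|\varphi\|V$.

*Step 2: behaviour at $-\infty$.* By (B.2) and the bound on $f$, the function $\varphi_1=(1-P)f$ lies in $\mathcal B$, with $\|\varphi_1\|\le C\|\varphi\|$. On each horizontal line, Fourier inversion gives

$$f=\varphi_1+P\varphi_1+U*\varphi_1,\qquad U(v)=\frac1{2\pi i}\int_{\mathrm{Re}\,k=-\delta_0/2}e^{kv}\frac{\hat p(k)^2}{1-\hat p(k)}\,dk.$$

Shifting the contour to $\mathrm{Re}\,k=\pm2\delta_0$ shows that $U$ is an affine function times $\mathbf 1_{v<0}$, plus $O(e^{-2\delta_0|v|})$. So $f$ is affine up to $O(\|\varphi\|e^{\delta_0x})$ as $x\to-\infty$.

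Since $f$ is bounded, this affine function is a constant $\alpha_0$. The translates $f(z-n)$ converge to a holomorphic function, so $\alpha_0$ is the same on all lines. Thus $f=\alpha_0\theta+r$, and $\varphi\mapsto(\alpha_0,r)$ is a bounded linear map $\mathcal R:\mathcal B\to\mathbb C\oplus\mathcal B$.

*Step 3: small $\Lambda$.* Let $u_0=e^{\mu z}\cosh\kappa z$ and $u_1=e^{\mu z}\sinh(\kappa z)/\kappa$, with $|k_\pm|\le\delta_0/4$. They are analytic in $\Lambda$ and satisfy $Pu_i=e^\Lambda u_i$. By (B.2), the functions $\varphi^{(i)}=(e^\Lambda-\mathcal K)(\theta u_i)$ lie in $\mathcal B$ and are analytic in $\Lambda$.

The operator $\mathcal A_\Lambda(\alpha_0,r)=\alpha_0\varphi^{(0)}+(e^\Lambda-\mathcal K)r$ satisfies $\mathcal A_0\mathcal R=1$. For small $\Lambda$ we may therefore set

$$(\alpha_0,r)=-\mathcal R(\mathcal A_\Lambda\mathcal R)^{-1}\varphi^{(1)}.$$

Then $\theta(u_1+\alpha_0u_0)+r$ solves (4.1). Defining $\xi$ by $\tanh\kappa\xi=\kappa\alpha_0$ and multiplying by $\cosh\kappa\xi$ gives the form (B.1).

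Finally, in $h=e^{-\Lambda}\mathcal Kh$, a real translation of $z$ can be moved onto $p_\ell$. Hypothesis (D) then gives the bound on $r'$.

### B.2 The functions $F$ and $G$

Let $\mathrm{Im}\,y>0$ and $|q|\le\delta_0/2$. For $\mathrm{Re}\,q<\min\mathrm{Re}\,k_\pm$, define

$$H(y)=-4b_+b_-\int e^{-ye^{2z}-qz}\,h(z)\,dz.$$

The integral runs along any horizontal line of the strip on which $\mathrm{Re}(ye^{2z})>0$. The shift $z\to z+\eta$ and (4.1) show that $H$ solves (4.6).

Insert (B.1) and use $\theta=\int_0^\infty e^{-v-ve^{2z}}dv$. This gives

$$H=\frac1\kappa\sum_\pm\pm\,b_\mp\Gamma(1-b_\pm)\,e^{\pm\kappa\xi}E_{b_\pm}(y)-4b_+b_-J(y),\tag{B.3}$$

where

$$E_b(y)=\int_0^\infty e^{-v}(y+v)^b\,dv,\qquad J(y)=\int e^{-ye^{2z}-qz}\,r(z)\,dz.$$

The right side of (B.3) is even in $\kappa$, hence analytic in $(q,\Lambda)$ near $0$. Equation (4.6) extends to this neighbourhood by analytic continuation in $q$.

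With $t=e^{2z}$, write $J=\int e^{-ty}\varrho(t)\,dt/t$. By (B.1),

$$|\varrho|\le C\min(|t|,1/|t|)^{\delta_0/4},\qquad|t\varrho'|\le C\max(|t|,1/|t|)^{1/2}.$$

The first bound makes $J$ bounded and Hölder continuous of exponent $\delta_0/8$, uniformly in the upper half-plane. For $|y|\ge1$, split the integral at $|t|=|y|^{-1/2}$ and integrate the outer part by parts. This gives $J=O(|y|^{-\delta_0/8})$.

For $|b|\le1/4$, one has $E_b=y^b[1+O(1/|y|)]$ at large $|y|$, and $E_b=Y^b[1+O(|b|)]$ everywhere. The relation $E_b'=E_b-y^b$ makes $E_b$ uniformly Hölder continuous. So $H$ extends continuously to the real axis, where it still solves (4.6).

For real $q$ and $\Lambda$, we write $H(y+i0)=F(y)+i\pi b_+b_-G(y)$. Explicitly,

$$G=\frac1\kappa\sum_\pm\pm\frac{e^{\pm\kappa\xi}}{\Gamma(1+b_\pm)}\int_0^{\max(-y,0)}e^{-v}|y+v|^{b_\pm}dv-\frac4\pi\,\mathrm{Im}\,J(y).$$

This formula also defines $G$ when $b_+b_-=0$. It vanishes for $y\ge0$, since $J$ is real there.

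Properties (i)–(iii) now follow from the estimates on $E_b$ and $J$, together with $|\psi|^q|y|^{b_\pm}=e^{Lb_\pm}e_\pm$. The factor $1/\kappa$ causes no loss, because the sums are analytic in $\kappa$. We estimate them on a circle, of fixed radius for (i) and (ii) and of radius $C/L$ for (iii), and apply the maximum principle.
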